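\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}
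\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title{\LARGE Confidence Regions Beyond the Square Root Sparsity Barrier: An Efficiency Theory for High Dimensional Index Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Confidence intervals in sparse models are usually justified under the condition $s\log d=o(\sqrt n)$, although estimation needs only $s\log d=o(n)$. We determine what happens between these thresholds for smooth models that depend on the covariates through finitely many sparse indices. Undetectable coefficients act as a Gaussian random effect, whose score enters the nuisance tangent space once $s\log d\gg\sqrt n$. For Gaussian designs with unknown covariance this gives a dichotomy. Either root-$n$ inference remains possible up to $s\log d=o(n)$, with a new efficiency bound that we identify exactly, or the optimal interval length has order $s\log d/n$. A second criterion decides whether honest adaptive confidence regions exist for the entire parameter, which answers a question of Neykov, Ning, Liu and Liu for these models. For arbitrary sub-Gaussian designs we find the exact efficiency bound when $\sqrt n\ll s\log d\ll n^{2/3}$. Under approximate sparsity we find it on the whole range, as a staircase with steps at $n^{1/2},n^{2/3},n^{3/4},\dots$ The same ideas give root-$n$ inference for a mean with missing data when $d>n$, with no sparsity and unknown covariance.
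\end{abstract}

\section{Introduction}

Suppose that we observe $n$ independent copies of $(U,X)$, where $X\in\RR^d$ is a vector of covariates and $U$ collects responses, treatments and instruments. Assume that the conditional density of $U$ given $X$, with respect to a measure $\mu$, is
\begin{equation}\label{model}
p(u;\vt,\eta),\qquad \eta=B^TX\in\RR^r .
\end{equation}
Here $\vt\in\RR^q$, the matrix $B\in\RR^{d\times r}$ has at most $s$ nonzero rows, $q$ and $r$ are fixed, and $d$ is much larger than $n$. The first coordinate $\theta$ of $\vt$ is the parameter of interest. Typically $B$ can be estimated consistently as soon as $s\log d=o(n)$. Confidence intervals for $\theta$, in contrast, are usually justified under
\begin{equation}\label{ultra}
s\log d=o(\sqrt n).
\end{equation}
This is so for the debiased Lasso \citep{ZZ14,vdG14}, for double selection \citep{BCH14}, and for the projected estimating equations of \citet{NNLL}.

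Condition \eqref{ultra} is known to be necessary in some models and avoidable in others. We ask what happens in general when it fails. Do intervals of length $O(n^{-1/2})$ still exist, and what is the best constant? We also take up the question with which \citet{NNLL} conclude: do the honest confidence regions of \citet{NvdG} for the whole sparse parameter exist outside linear regression?

One mechanism answers both questions. Coefficients that are too small to detect add to $\eta$ a Gaussian random effect, with covariance of order up to $s\log d/n$. Under \eqref{ultra} this effect is negligible. Otherwise its covariance is a new nuisance parameter, and its score is a second derivative of the density.

\subsection{Examples}\label{sec:ex}

\noindent\textbf{Partially Linear Regression.} Let $U=(W,Y)$, with
\begin{equation}\label{plm}
W=\eta_1+\nu,\qquad Y=\theta W+\eta_2+\varepsilon .
\end{equation}
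The errors are centered and independent of each other and of $X$, with known densities $f_\nu$ and $f_\varepsilon$. For concreteness, either both are logistic or both are finite Gaussian location mixtures.

\vspace{0.3cm}
\noindent\textbf{Instrumental Variables Regression.} Let $U=(Z,W,Y)$, with
\begin{equation}\label{iv}
Z=\eta_1+\nu,\qquad W=\pi Z+\eta_2+e,\qquad Y=\theta W+\eta_3+\varepsilon .
\end{equation}
Here $\pi\ne0$, the pair $(e,\varepsilon)$ is centered Gaussian with unknown nonsingular covariance, and $\nu$ is an independent centered Gaussian location mixture with known density.

\vspace{0.3cm}
\noindent\textbf{Graphical Models.} Let $U$ be two nodes of a Gaussian graphical model and $X$ the remaining nodes. Then $U\mid X\sim N(\eta,\Psi)$, and $\theta=(\Psi^{-1})_{12}$ is an entry of the precision matrix.

\vspace{0.3cm}
\noindent\textbf{Generalized Linear Models.} Let $W$ be a bounded, nonconstant, randomized treatment, independent of $X$. For a binary outcome and the logistic or probit link $\Lambda$, let
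\begin{equation}\label{glm}
\PP(Y=1\mid W,X)=\Lambda(\theta W+\eta).
\end{equation}
For counts, let $Y$ be Poisson with mean $\exp(\theta W+\eta)$.

\subsection{Related Methods}

Lower bounds of order $s\log d/n$ are known for linear regression with unknown design \citep{CG17,JM18}, Gaussian graphical models \citep{Ren15} and binary regression with unknown design \citep{CGM23}. In linear regression \eqref{ultra} can be relaxed if the design is known, or if one of the two nuisance vectors is very sparse \citep{JM18,BZ22}. \citet{JvdG18} develop an efficiency theory whose bounds are attained under conditions like \eqref{ultra}. For global regions in linear regression see \citet{NvdG} and \citet{CG18}.

The closest work concerns higher order orthogonality. Projecting a score off higher derivatives of the density goes back to \citet{WL96}. \citet{MSZ18} showed that moments orthogonal to order $K$ tolerate nuisance errors $o(n^{-1/(2K+2)})$, and that in \eqref{plm} second order moments exist exactly when $\nu$ is not Gaussian. \citet{BJW24} and \citet{BJNW26} construct such moments in general likelihood and moment models. Our upper bound for arbitrary designs is a version of these constructions. \citet{JMS25} study \eqref{plm} in the structure-agnostic framework of \citet{BKW23}. They prove lower bounds on the rate for Gaussian and binary treatments, and give estimators of higher order for non-Gaussian noise. To our knowledge, it was not known whether the variance cost of higher order orthogonality is unavoidable, nor what the efficiency bound of a general sparse model is when \eqref{ultra} fails.

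We use several classical ideas. The second derivative of the density is the score for neglected heterogeneity \citep{Ch84}. Linear regression recovers index directions under Gaussian designs \citep{Br82}. Identification in the presence of Gaussian measurement error was studied by \citet{Re50} and, for logistic regression, by \citet{Ku95}. Second moment calculations for sparse priors appear in \citet{ITV10}.

\subsection{Contributions}

Our first contribution is the exact minimax length of confidence intervals under Gaussian designs with unknown covariance (Theorem \ref{thm:ci}). The information for $\theta$ has its classical value $J_1$ below the threshold \eqref{ultra}. Above it, the information has a second value $J_2\le J_1$, all the way to $s\log d=o(n)$. Thus \eqref{ultra} marks the end of root-$n$ inference exactly when $J_2=0$, and otherwise marks at most a jump in the efficiency bound. A Dantzig selector followed by finitely many estimating equations comes arbitrarily close to the bound.

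Our second contribution is a necessary and sufficient condition for the existence of global confidence regions with the adaptive radius of Nickl and van de Geer (Theorem \ref{thm:ball}). Under Gaussian designs they exist for logistic regression, for example, but not for probit regression.

Our third contribution concerns arbitrary designs (Theorem \ref{thm:stair}). We show that no estimator can avoid the variance cost of second order orthogonality when $s\log d\gg\sqrt n$. Under approximate sparsity the corresponding statement holds at every order.

Finally, the method does not always need a consistent initial estimator. We use this to obtain root-$n$ inference in the missing data model of \citet{CW23} without knowing the covariance (Theorem \ref{thm:mar}).

\subsection{Organization of the Paper}

Section \ref{sec:gen} describes the procedure and states the general results. Section \ref{sec:imp} applies them to examples, and Section \ref{sec:dis} discusses what remains open. The proofs of the theorems are in the Supplement.

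\subsection{Notation}

We write $|\cdot|$ for Euclidean and Frobenius norms and $\|\cdot\|_{\psi_2}$ for the sub-Gaussian norm. The standard normal density in any dimension is $\phi$, the distribution function is $\Phi$, and $\rightsquigarrow$ denotes weak convergence. We fix $\alpha\in(0,1/2)$ and put $z_\alpha=\Phi^{-1}(1-\alpha/2)$. Positive constants $c,C$ may change from line to line and do not depend on $n,d,s$. Except in Section \ref{sec:mar}, we assume for a fixed $c_0>0$ that
\[
d\ge n^{1+c_0},\qquad s\ge 3r,\qquad s\log d=o(n).
\]

\section{Estimating Equations with a Random Effect}\label{sec:gen}

First let $X\sim N(0,\Sigma)$, so that $\eta\sim N(0,\Gamma)$ with $\Gamma=B^T\Sigma B$. Efficiency bounds are local, so we fix reference values $\vt_0$ and $\Gamma_0\succ0$. Let $P_0$ and $\EE_0$ denote the corresponding law and expectation of $(U,\eta)$. For a fixed $\kappa\ge1$, let $\cG(s,\delta)$ be the class of models \eqref{model} such that $B$ has at most $s$ nonzero rows and
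\[
\kappa^{-1}I\preceq\Sigma\preceq\kappa I,\qquad |\vt-\vt_0|+|\Gamma-\Gamma_0|\le\delta .
\]
The radius $\delta$ does not shrink with $n$. Neither $\Sigma$ nor the direction of $B$ is localized, and $\Sigma^{-1}$ need not be sparse.

Choose a bounded $\RR^r$-valued function $T$ with $\EE_0[\eta T(U)^T]=\Gamma_0$. From the first $n_1$ observations, a fixed fraction of the sample, compute the columns of $\hat B$ by the Dantzig selector \citep{CT07}:
\begin{equation}\label{dantzig}
\hat B_{*a}=\argmin\|b\|_1\quad\text{subject to}\quad
\Big\|n_1^{-1}\sum_{i\le n_1}X_i\big(X_i^Tb-T_a(U_i)\big)\Big\|_\infty\le\lambda .
\end{equation}
Here $\lambda=C\sqrt{\log d/n_1}$ with $C$ large. For the other observations put $V_i=\hat B^TX_i$. Given $\hat B$, Gaussian regression of $V$ on $\eta$ yields
\begin{equation}\label{eiv}
V=L\eta+R^{1/2}G,\qquad G\sim N(0,I_r)\text{ independent of }(U,\eta).
\end{equation}
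The law of $(U,V)$ therefore depends only on the finite dimensional parameter $\zeta=(\vt,\Gamma,L,R)$. We shall see that $\zeta$ is close to $\zeta_0=(\vt_0,\Gamma_0,I,0)$.

Let $\cF$ be the span of the functions $f(u)Q(v)$ with $f$ bounded and $Q$ a polynomial. For a vector $\psi$ of such functions put $m_\psi(\zeta)=\EE_\zeta\psi(U,V)$. This is a polynomial in $(L,R)$, so it extends to all symmetric $R$. Let $\bar\psi$ be the average of $\psi(U_i,V_i)$ over $i>n_1$. Our estimator $\hat\theta$ is the first coordinate of a solution near $\zeta_0$ of
\begin{equation}\label{ee}
m_\psi(\zeta)=\bar\psi .
\end{equation}
The \emph{first order} version fixes $R=0$, and the \emph{second order} version treats $R$ as unknown. The equations use the model only through finitely many conditional means $\EE[f(U)\mid X]$. The likelihood serves to choose $\psi$ optimally.

\subsection{A General Theory for Gaussian Designs}

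\subsubsection{Motivation and Informal Description}

Define the scores
\[
S_\vt=\nabla_\vt p/p,\qquad \dot S=\nabla_\eta p/p,\qquad \ddot S=\nabla^2_\eta p/p,
\]
and let $S_\theta$ be the first entry of $S_\vt$. Adding an independent $N(0,\Omega)$ variable to $\eta$ multiplies the density by approximately $1+\frac12\tr(\Omega\ddot S)$. Sparse coefficients placed at random can imitate such a variable whenever $|\Omega|\ll s\log d/n$. This matters for inference once $|\Omega|$ can exceed $n^{-1/2}$. We are led to the spaces
\begin{align*}
\cN_1&=\{\tau^TS_\vt+(A\eta)^T\dot S:\ \tau\in\RR^q,\ \tau_1=0,\ A\in\RR^{r\times r}\},\\
\cN_2&=\cN_1+\{\tr(\Omega\ddot S):\ \Omega=\Omega^T\},\qquad \cT_k=\cN_k+\spn\{S_\theta\},
\end{align*}
and to the information numbers
\[
J_k=\dist^2_{L^2(P_0)}(S_\theta,\cN_k),\qquad k=1,2 .
\]
The number $J_1$ is the usual efficient information. Because \eqref{eiv} is exact, no further nuisance scores appear as $s$ grows.

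\subsubsection{Main Results}

\begin{assumption}[Smoothness]\label{as:smooth}
The density $p(u;z)$ is positive and smooth in $z=(\vt,\eta)$. For every integer $k\ge1$ there is $C_k$ such that the envelope
\[
M_k(u;z)=\sup_{|z'-z|\le e^{-C_k(1+|\eta|)}}\Big\{\frac{p(u;z)}{p(u;z')}+\sum_{|j|\le k}\frac{|\partial_z^jp(u;z')|}{p(u;z)}\Big\}
\]
satisfies $\int M_k(u;z)^kp(u;z)\,d\mu\le C_ke^{C_k|\eta|}$ for all $\eta$ and all $\vt$ in a fixed neighborhood of $\vt_0$.
\end{assumption}

This is a Cram\'er type condition. It allows us to differentiate $\int fp\,d\mu$ under the integral for bounded $f$, with derivatives of size $O(e^{C|\eta|})$. It also makes the Gram matrices of the scores continuous.

\begin{assumption}[Regular Point]\label{as:reg}
(i) The dimensions of $\cN_1,\cN_2,\cT_1,\cT_2$ are constant for $\vt$ near $\vt_0$. (ii) The covariance matrix of $\EE_0[\eta\mid U]$ is nonsingular.
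\end{assumption}

The dimensions in (i) do not depend on $\Gamma$ and are lower semicontinuous in $\vt$. Hence (i) holds on an open dense set of $\vt_0$. Under (ii), a function $T$ for \eqref{dantzig} is obtained by truncating and linearly rescaling $\EE_0[\eta\mid U]$.

For a class $\cP$, the minimax half-length of a confidence interval is
\[
\ell_n(\cP)=\inf\Big\{\ell:\ \sup_{P\in\cP}P(|\tilde\theta-\theta|>\ell)\le\alpha\text{ for some estimator }\tilde\theta\Big\}.
\]
We write $a_n(\delta)\simeq a$ if both $\liminf_na_n(\delta)$ and $\limsup_na_n(\delta)$ tend to $a$ as $\delta\downarrow0$, and we set $1/0=\infty$.

\begin{theorem}[Confidence Intervals]\label{thm:ci}
Let Assumptions \ref{as:smooth} and \ref{as:reg} hold, and write $\ell_n=\ell_n(\cG(s,\delta))$.
\begin{enumerate}
\item[(a)] If $s\log d=o(\sqrt n)$, then $\sqrt n\,\ell_n\simeq z_\alpha/\sqrt{J_1}$.
\item[(b)] If $s\log d/\sqrt n\to\infty$, then $\sqrt n\,\ell_n\simeq z_\alpha/\sqrt{J_2}$.
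\item[(c)] If $J_1>0=J_2$, then $\ell_n\asymp s\log d/n$ for every small $\delta$, provided that
\begin{equation}\label{range}
\sqrt n\le s\log d\le n^{1-c_0},\qquad s\le d^{1/2-c_0}.
\end{equation}
\end{enumerate}
All lower bounds hold even if $\Sigma=I$ is known. Let $k=1$ in case (a) and $k=2$ in case (b), and suppose $J_k>0$. For every $\epsilon>0$ one can choose $\psi$, $n_1/n$ and $\delta$ so that the version of \eqref{ee} of order $k$ satisfies, uniformly over $\cG(s,\delta)$,
\[
\sqrt n(\hat\theta-\theta)/\hat\sigma\rightsquigarrow N(0,1),\qquad \PP(\hat\sigma^2\le J_k^{-1}+\epsilon)\to1 .
\]
Here $\hat\sigma^2$ is the delta method variance estimator.
\end{theorem}

We turn to the whole matrix $B$. A region is \emph{honest} if its coverage of $B$ is at least $1-\alpha-o(1)$ uniformly over the class under consideration. Define the cone
\[
\cC=\{\Omega\succeq0:\ \tr(\Omega\ddot S)\in\cT_1\}.
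\]
Let $P_*$ be the model with $\vt=\vt_0$, $\Sigma=I$ and the $r$-sparse matrix $B_*=(\Gamma_0^{1/2},0)^T$. In the next theorem $\vt$ may be absent.

\begin{theorem}[Global Confidence Regions]\label{thm:ball}
Let Assumptions \ref{as:smooth} and \ref{as:reg} hold, and let the entries of $S_\vt$ and $\eta\dot S^T$ be linearly independent in $L^2(P_0)$. Take $\delta$ small.
\begin{enumerate}
\item[(a)] If $\cC=\{0\}$, there is a Frobenius ball, honest over $\cG(s,\delta)$, whose squared radius is
$O_p(s_0\log d/n+n^{-1/2})$ uniformly over $s_0\le s$ and $\cG(s_0,\delta)$.
\item[(b)] Let $s\log d/\sqrt n\to\infty$. For some $c>0$, every honest region has squared diameter at least $cn^{-1/2}$, with $P_*$-probability at least $1/2-\alpha$ for large $n$. If $\cC\ne\{0\}$, this holds for every $c>0$.
\item[(c)] If $\cC$ contains a positive definite matrix and \eqref{range} holds, the bound in (b) holds with $c\,s\log d/n$ in place of $cn^{-1/2}$, for some $c>0$.
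\end{enumerate}
\end{theorem}

Thus, when $\log d=O(\sqrt n)$ and $s\log d\gg\sqrt n$, the rate of \citet{NvdG} is achievable if and only if $\cC=\{0\}$. For $r=1$ one of (a) and (c) always applies, so on the range \eqref{range} the only alternative is that no adaptation is possible.

\subsection{Arbitrary Designs}

In this subsection $\vt=\theta$ is scalar. Intercepts can be absorbed into $B$, since $X$ may now have a constant coordinate. Fix a sub-Gaussian law $F$ on $\RR^r$ with nonsingular second moment matrix, and let $\kappa$ be large depending on $F$. The law $P_0$ now has $\eta\sim F$.

Let $\cE(s,\delta)$ be the class of models \eqref{model} with at most $s$ nonzero rows in $B$ and with any design such that
\[
\kappa^{-1}I\preceq\EE XX^T\preceq\kappa I,\qquad \sup_{|b|=1}\|b^TX\|_{\psi_2}\le\kappa,\qquad
|\theta-\theta_0|+W_1(\mathrm{law}(\eta),F)\le\delta .
\]
Here $W_1$ is the Wasserstein distance. The \emph{approximately sparse} class $\cA(s,\delta)$, in the spirit of \citet{BCH14}, is defined in the same way, except that
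\[
\eta=B^TX+e(X),\qquad \big\||e(X)|\big\|_{\psi_2}\le\sqrt{s\log d/n}.
\]

Put $S^{(j)}=\partial_\eta^jp/p$. Let $\iota_K(v)$ be the squared distance from $S_\theta$ to $\spn\{S^{(j)}:1\le|j|\le K\}$ in $L^2(p(\cdot;\theta_0,v))$, and let
\[
\bar J_K=\int\iota_K\,dF .
\]

\begin{assumption}[Rank and Initial Estimator]\label{as:gen}
(i) For $F$-almost every $v$, the dimension of $\spn\{\partial^j_\eta p(\cdot;\theta,\eta):|j|\le K\}$ is constant near $(\theta_0,v)$. (ii) From any fixed fraction of the sample one can construct $\hat B$ with $|\hat B-B|=O_p(\sqrt{s\log d/n})$, uniformly over the class.
\end{assumption}

Part (ii) is the usual rate of $\ell_1$ regularized estimators \citep{BRT09,NRWY12}. The assumption is used only for the upper bound.

\begin{theorem}[The Staircase of Efficiency Bounds]\label{thm:stair}
Let Assumption \ref{as:smooth} hold and fix $K\ge1$.
\begin{enumerate}
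\item[(a)] Let $\cP$ be $\cE$ or $\cA$. If Assumption \ref{as:gen} holds and $s\log d=o(n^{K/(K+1)})$, then
$\lim_{\delta\downarrow0}\limsup_n\sqrt n\,\ell_n(\cP(s,\delta))\le z_\alpha/\sqrt{\bar J_K}$.
\item[(b)] For every $\delta>0$ we have $\liminf_n\sqrt n\,\ell_n(\cP(s,\delta))\ge z_\alpha/\sqrt{\bar J_K}$ in each of these cases:
\begin{enumerate}
\item[(i)] $\cP=\cE$, $K=2$ and $s\log d/\sqrt n\to\infty$;
\item[(ii)] $\cP=\cE$, $d\ge n^2$ and $s\log d/n^{K/(K+1)}\to\infty$;
\item[(iii)] $\cP=\cA$ and $s\log d/n^{(K-1)/K}\to\infty$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Under approximate sparsity the information is therefore exactly $\bar J_K$ when $n^{(K-1)/K}\ll s\log d\ll n^{K/(K+1)}$. Under exact sparsity it is exactly $\bar J_2$ when $\sqrt n\ll s\log d\ll n^{2/3}$, and for $d\ge n^2$ it lies between $\bar J_K$ and $\bar J_{K-1}$ on the later steps. In particular, under these assumptions, root-$n$ inference is possible at every sparsity exponent below one if and only if all $\bar J_K$ are positive.

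There is also a counterpart of Theorem \ref{thm:ball}.

\begin{proposition}\label{prop:ball}
Let Assumption \ref{as:smooth} hold, with $r=1$ and $\theta$ known.
\begin{enumerate}
\item[(a)] Suppose that $\dot S$ and $\ddot S$ are linearly independent functions of $u$ at $F$-almost every $\eta$. Suppose also that one estimator satisfies Assumption \ref{as:gen}(ii) simultaneously at all sparsities $s_0\le s$. Then the conclusion of Theorem \ref{thm:ball}(a) holds with $\cE$ in place of $\cG$.
\item[(b)] Suppose that $\ddot S=c(\eta)\dot S$ for a bounded function $c$, and that $s\log d/\sqrt n\to\infty$. Then no region honest over $\cE(s,\delta)$ has squared diameter $O_p(n^{-1/2})$ over $\cE(1,\delta)$.
\end{enumerate}
\end{proposition}

\section{Implications of the General Theory}\label{sec:imp}

Assumption \ref{as:smooth} holds in the examples of Section \ref{sec:ex}. The derivatives of $\log p$ are bounded by polynomials in the errors, in $\eta$ and in the Poisson mean. Over the small balls in the assumption, the likelihood ratios have bounded moments of the required order. Assumption \ref{as:reg}(ii) holds because the covariance between $U$ and $\eta$ has rank $r$. Assumption \ref{as:reg}(i) can be read from the scores below. It fails only for probit regression at $\theta_0=0$.

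\subsection{Linear Models and Instrumental Variables Regression}

Write $s_\nu=-f_\nu'/f_\nu$ and $I_\nu=\EE s_\nu^2$, and similarly for $\varepsilon$.

\begin{corollary}\label{cor:plm}
In model \eqref{plm},
\[
J_1=\bar J_1=I_\varepsilon\Var\nu,\qquad J_2=\bar J_2=I_\varepsilon\,(\Var\nu-I_\nu^{-1}).
\]
If $\nu$ is Gaussian then $J_2=0$. Otherwise $\bar J_K>0$ for every $K$. In model \eqref{iv} the formulas for $J_1$ and $J_2$ hold with $\pi^2/\Var\varepsilon$ in place of $I_\varepsilon$.
\end{corollary}

\begin{proof}
In \eqref{plm} we have $S_\theta=(\eta_1+\nu)s_\varepsilon$ and $\dot S=(s_\nu,s_\varepsilon)$. The entries of $\ddot S$ are $f_\nu''/f_\nu$, $s_\nu s_\varepsilon$ and $f''_\varepsilon/f_\varepsilon$. Since $\EE\nu s_\nu=1$, the residuals of $S_\theta$ at orders one and two are $\nu s_\varepsilon$ and $(\nu-s_\nu/I_\nu)s_\varepsilon$. This gives the formulas.

Orthogonalizing the functions $f_\varepsilon^{(j)}/f_\varepsilon$ shows more generally that
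\[
\bar J_K=I_\varepsilon\dist^2\big(\nu,\ \spn\{f_\nu^{(j)}/f_\nu:0\le j<K\}\big).
\]
If this vanishes, taking Fourier transforms shows that the characteristic function of $\nu$ is the exponential of a polynomial. By Marcinkiewicz's theorem, $\nu$ is then Gaussian.

In \eqref{iv}, the scores for the covariance of $(e,\varepsilon)$ span the centered quadratic forms in $(e,\varepsilon)$. After the score for $\pi$ is also removed, the two residuals are $\pi\nu\varepsilon/\Var\varepsilon$ and $\pi(\nu-s_\nu/I_\nu)\varepsilon/\Var\varepsilon$.
\end{proof}

The information that survives the threshold is thus proportional to the gap in the Cram\'er--Rao inequality for $\nu$. With logistic errors, the shortest interval becomes longer by the factor $(1-9/\pi^2)^{-1/2}\approx3.37$. Under a Gaussian design it then keeps that length up to $s\log d=o(n)$.

For global regions, consider $Y=\eta+\sigma\varepsilon$. If $\sigma$ is known then $\cC=\{0\}$, in agreement with \citet{NvdG}. If $\sigma$ is unknown, then $\cC\neq\{0\}$ exactly when $f_\varepsilon''$ is proportional to $(xf_\varepsilon)'$, that is, when $\varepsilon$ is Gaussian.

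\subsection{Graphical Models}

The heat equation shows that every score for $\Psi$ has the form $\tr(\Omega\ddot S)$. Hence $J_2=0$, and Theorem \ref{thm:ci}(c) gives the rate of \citet{Ren15}. Conversely, every $\tr(\Omega\ddot S)$ is a score for $\Psi$. So Theorem \ref{thm:ball}(c) applies to the regression coefficients of the two nodes.

\subsection{Generalized Linear Models}

\begin{corollary}
For probit regression with $\theta_0\ne0$ we have $J_1>0=J_2$ and $\cC=[0,\infty)$. For logistic and Poisson regression we have $J_2>0$ and $\cC=\{0\}$.
\end{corollary}

\begin{proof}
In \eqref{glm}, the functions $S_\theta$, $\eta\dot S$ and $\ddot S$ equal $\dot S$ times $W$, $\eta$ and $\Lambda''/\Lambda'$. For probit, $\Lambda''/\Lambda'=-\theta W-\eta$. For the logistic link, $\Lambda''/\Lambda'=1-2\Lambda$ is bounded and nonconstant in $\eta$, so the three functions are linearly independent. For Poisson regression, $\ddot S$ is quadratic in $Y$ while the other two are linear in $Y$.
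\end{proof}

So even in a randomized experiment with known Gaussian design, the probit coefficient is subject to the rate $s\log d/n$. The logistic coefficient admits root-$n$ intervals whenever $s\log d=o(n)$.

This positive result does depend on the design. If $W$ takes two values and $\theta_0\ne0$, then $W\in\spn\{1,\Lambda(\theta_0W+v)\}$ for each $v$, so $\bar J_2=0$. Likewise, Proposition \ref{prop:ball}(b) applies to logistic regression, while Poisson regression satisfies the independence condition in part (a).

\subsection{Missing Data without Sparsity}\label{sec:mar}

We observe copies of $(X,A,AY)$ with $A\in\{0,1\}$ and $X\sim N(\mu_X,\Sigma)$, where
\[
Y=\theta+\beta^T(X-\mu_X)+\varepsilon,\qquad \PP(A=1\mid X)=\pi(\xi),\qquad \xi=\gamma^T(X-\mu_X)\sim N(0,1).
\]
The target is $\theta=\EE Y$. When $d/n$ converges to a constant larger than one and $\Sigma$ is known, \citet{CW23} obtain consistency and \citet{CLM24} obtain the root-$n$ rate. For linear functionals in dense linear regression with unknown $\Sigma$, the root-$n$ rate is impossible \citep{Lu26}. In the next result $\mu_X$, $\Sigma$, $\beta$, $\gamma$ and the link $\pi$ are all unknown.

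\begin{assumption}\label{as:mar}
We have $d\le\kappa n$, $\kappa^{-1}I\preceq\Sigma\preceq\kappa I$ and $|\theta|+|\beta|\le\kappa$. Given $(X,A)$, the error has mean zero, variance at least $1/\kappa$ and fourth moment at most $\kappa$. The link $\pi$ is nondecreasing, and $\EE\,\xi\pi(\xi)\ge1/\kappa$.
\end{assumption}

The last condition requires missingness to depend appreciably on $X$. Let $\hat b$ be the sample covariance of $A$ and $X$ in the first half of the data. On the second half, standardize $\hat b^TX_i$ by its sample mean and standard deviation to get $\hat V_i$. With $H_k$ the monic Hermite polynomials, let $\hat p_k$ and $\hat q_k$ be the averages of $A_iH_k(\hat V_i)$ and $A_iY_iH_k(\hat V_i)$. Define $\hat\theta$ by solving
\begin{equation}\label{mareq}
\hat q_k=\theta\hat p_k+a\,k\hat p_{k-1}+c\,\hat p_{k+1},\qquad k=0,\dots,k_0,
\end{equation}
for $(\theta,a,c)$ by least squares.

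\begin{theorem}\label{thm:mar}
There is $k_0=k_0(\kappa)$ such that, uniformly under Assumption \ref{as:mar}, $\sqrt n(\hat\theta-\theta)/\hat\sigma\rightsquigarrow N(0,1)$ and $\hat\sigma=O_p(1)$, where $\hat\sigma^2$ is the delta method variance estimator.
\end{theorem}

As in the selection model of \citet{He79}, identification comes from Gaussianity and the nonlinearity of the selection probability.

\section{Discussion}\label{sec:dis}

Whether condition \eqref{ultra} is necessary, what it costs to drop it, and whether adaptive global regions exist are all decided by the position of $\ddot S$ relative to the ordinary scores. The information available beyond the threshold comes from the shape of the model, so the positive results depend on that shape being correctly specified. The lower bounds apply equally to every moment condition model that contains \eqref{model}.

Several questions remain open. Under exact sparsity and arbitrary designs, our bounds differ by one step when $s\log d\gg n^{2/3}$. We have not found the constant in the critical window $s\log d\asymp\sqrt n$. Finally, Theorem \ref{thm:ci} may extend to designs with independent coordinates, but our proof uses Gaussianity through \eqref{eiv}.

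\appendix
\begin{center}{\LARGE Supplement}\end{center}

\section{Proofs of the Upper Bounds for Gaussian Designs}

\begin{lemma}\label{lem:pilot}
Let $\delta$ be small. Uniformly over $s_0\le s$ and $\cG(s_0,\delta)$, with probability tending to one, the parameter in \eqref{eiv} satisfies
\[
|R|\le Cs_0\log d/n_1,\qquad |\zeta-\zeta_0|\le C\delta+o(1).
\]
\end{lemma}

\begin{proof}
Put $D=\Gamma^{-1}\EE[\eta T(U)^T]=I+O(\delta)$. Since $\EE[X\mid\eta,U]=\Sigma B\Gamma^{-1}\eta$, the residual $T(U)-(BD)^TX$ is uncorrelated with $X$. It is also sub-Gaussian. By Bernstein's inequality and a union bound, the columns of $BD$ are feasible in \eqref{dantzig} with probability tending to one.

Let $v$ be a column of $\hat B-BD$, and let $\Sigma_n$ be the sample second moment matrix. Feasibility and minimality give $\|\Sigma_nv\|_\infty\le2\lambda$ and $\|v\|_1\le2\sqrt{s_0}|v|$. By \citet[Theorem 1]{RWY10}, with probability tending to one, all vectors $v$ satisfy
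\[
|\Sigma_n^{1/2}v|\ge\tfrac14|\Sigma^{1/2}v|-9\sqrt{\kappa\log d/n_1}\,\|v\|_1 .
\]
Hence $c|v|^2\le v^T\Sigma_nv\le4\lambda\sqrt{s_0}|v|$, and so $|\hat B-BD|^2\le Cs_0\log d/n_1$. Finally, $V=D^T\eta+(\hat B-BD)^TX$. Therefore $|L-D^T|\le C|\hat B-BD|$ and $|R|\le C|\hat B-BD|^2$.
\end{proof}

We next differentiate the moment map. For a polynomial $Q$ put
\[
\cO_{L,R}Q(\eta)=(e^{\tr(R\nabla^2)/2}Q)(L\eta).
\]
For $R\succeq0$ this equals $\EE Q(L\eta+R^{1/2}G)$. Hence $\cO_{L',R'}\cO_{L,R}=\cO_{LL',\,R+LR'L^T}$, and this polynomial identity extends to all symmetric $R,R'$. If $P(u,\eta)$ is the joint density of $(U,\eta)$ at $(\vt,\Gamma)$, then $m_\psi(\zeta)=\iint(\cO_{L,R}\psi)P$. By Assumption \ref{as:smooth}, this is smooth near $\zeta_0$.

Let $x=(\tau,\dot\Gamma,A,\Omega)$, with $\dot\Gamma$ and $\Omega$ symmetric. Apply the composition rule with $(L',R')=(I+tA,t\Omega)$ and integrate by parts. The derivative of $m_\psi$ at $\zeta$ in the direction $(\tau,\dot\Gamma,LA,L\Omega L^T)$ is then
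\begin{equation}\label{deriv}
\iint(\cO_{L,R}\psi)\,S_x\,P,
\end{equation}
where
\[
S_xP=\tau^T\nabla_\vt P+\langle\dot\Gamma,\nabla_\Gamma P\rangle-\operatorname{div}_\eta(A\eta P)+\tfrac12\tr(\Omega\nabla_\eta^2P).
\]
Expanding the derivatives gives
\begin{equation}\label{Sx}
S_x=\tau^TS_\vt-\big((A+\Omega\Gamma^{-1})\eta\big)^T\dot S+\tfrac12\tr(\Omega\ddot S)+Q_x(\eta).
\end{equation}
Here $Q_x$ lies in the space $\cQ$ of centered quadratic forms in $\eta$. With the other arguments fixed, $\dot\Gamma\mapsto Q_x$ is a bijection onto $\cQ$. The scores have conditional mean zero given $\eta$, so $\cQ\perp\cT_2$.

At order $k=1$ we restrict to $R=0$ and $\Omega=0$, and at order $k=2$ we impose no restriction. In both cases the range of $x\mapsto S_x$ is $\cT_k\oplus\cQ$. Its dimension $N$ is constant near $\zeta_0$.

The space $\cF$ is dense in $L^2(P_0)$. Indeed, if $S\perp\cF$, then for each bounded $f$ the function $\EE_0[Sf(U)\mid\eta]$ is orthogonal to all polynomials and hence vanishes, so $S=0$. We can therefore choose $\psi\in\cF^N$ such that $S\mapsto\EE_0[\psi S]$ is a bijection from $\cT_k\oplus\cQ$ to $\RR^N$. Call such a $\psi$ \emph{complete}, and write $m=m_\psi$.

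\begin{lemma}\label{lem:rank}
Let $\psi$ be complete at order $k$. Near $\zeta_0$, the map $m$ is a submersion, and every $m_{\psi'}$ with $\psi'\in\cF$ has derivative zero along $\ker Dm(\zeta)$. If $J_k>0$, then $\theta=H(m(\zeta))$ near $\zeta_0$ for a smooth function $H$. If $J_k=0$, then $\ker Dm(\zeta_0)$ contains a vector with $\theta$-coordinate one.
\end{lemma}

\begin{proof}
By \eqref{deriv}, $Dm(\zeta_0)$ has rank $N$, and hence so does $Dm(\zeta)$ nearby. Its kernel contains the directions with $S_x=0$. These form a subspace of codimension $N$, so they are the whole kernel. Formula \eqref{deriv} for $\psi'$ then gives the second claim.

If $J_k>0$, then $S_\theta\notin\cN_k$ for all nearby $\vt$, by Assumption \ref{as:reg}(i). So $S_x=0$ forces $\tau_1=0$. Complete $m$ to local coordinates $(m,y)$ on a box. The derivative of $\theta$ in $y$ vanishes, which defines $H$. If $J_k=0$, the required vector is obtained from \eqref{Sx}.
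\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:ci}]
Let $J_k>0$, and let $S_*$ be the residual of $S_\theta$ after projection on $\cN_k$. Choose $\psi_1\in\cF$ close to $S_*/J_k$ in $L^2(P_0)$. After a small correction within $\cF$, we may assume that the two functions have the same inner products with $\cT_k\oplus\cQ$. Then $\EE_0[\psi_1S_x]=\tau_1$. Extend $\psi_1$ to a complete $\psi$. The first row of $Dm(\zeta_0)$ is the differential of $\theta$, so $\nabla H(m(\zeta_0))$ is the first unit vector.

Condition on $\hat B$, on the event of Lemma \ref{lem:pilot}. The vectors $\psi(U_i,V_i)$ are i.i.d.\ with mean $m_\psi(\zeta)$ and uniformly bounded fourth moments. Their covariance is continuous in $\zeta$. For small $\delta$, equation \eqref{ee} is solvable with probability tending to one, and every solution in the box has first coordinate $\hat\theta=H(\bar\psi)$.

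If $k=2$, then $H(m_\psi(\zeta))=\theta$ exactly. If $k=1$, then
\[
H(m_\psi(\zeta))=\theta+O(|R|)=\theta+O(s\log d/n).
\]
Lyapunov's theorem and the delta method give uniform asymptotic normality of $\hat\theta-H(m_\psi(\zeta))$, together with consistency of $\hat\sigma^2$. As $\delta\downarrow0$, the asymptotic variance tends to $\Var_0(\psi_1)/(1-n_1/n)$, which can be made arbitrarily close to $1/J_k$. This proves the upper bounds in (a) and (b) and the final assertion. The first order estimator also gives the upper bound in (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}(a)]
Take $\psi$ complete at order two. Suppose that $S_x=0$ and $\Omega\succeq0$. By \eqref{Sx}, $\Omega\in\cC$, so $\Omega=0$. Linear independence then gives $\tau=0$ and $A=0$, and finally $\dot\Gamma=0$. By compactness, $|Dm(\zeta_0)x|\ge2c|x|$ on the closed cone $\{\Omega\succeq0\}$. Hence, on a small closed ball around $\zeta_0$,
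\begin{equation}\label{cone}
|m(\zeta)-m(\zeta')|\ge c|\zeta-\zeta'|\qquad\text{whenever }R\succeq0\text{ and }R'=0 .
\end{equation}
Let $\tilde\zeta$ minimize $|\bar\psi-m(\zeta')|$ over the points of this ball with $R'=0$, and let $\hat D$ be the minimum. Put $e_n=|\bar\psi-m(\zeta)|$ and $\tilde B=\hat B\tilde L^{-T}$. By \eqref{eiv} and \eqref{cone},
\[
|\tilde B-B|^2\le\kappa\,\EE\big[|\tilde L^{-1}V-\eta|^2\big]\le C(|L-\tilde L|^2+|R|)\le C|\zeta-\tilde\zeta|\le C(\hat D+e_n),
\]
where the expectation is over a new observation. Chebyshev's inequality gives $e_n\le Cn^{-1/2}$ with conditional probability at least $1-\alpha$. So the ball around $\tilde B$ with squared radius $C(\hat D+n^{-1/2})$ is honest. Comparing $\tilde\zeta$ with $(\vt,\Gamma,L,0)$ gives $\hat D\le e_n+C|R|$, and Lemma \ref{lem:pilot} bounds the radius.
\end{proof}

\section{Two Lemmas for Lower Bounds}

A \emph{latent model of size} $\sigma=\sigma_n$ is a law for $(U,V,G)$ of the following form. The vector $V\in\RR^r$ is sub-Gaussian, uniformly in $n$. Given $V=v$, the vector $G\in\RR^{r'}$, with $r'\le2r$, has density $w(g\mid v)\phi(g)$. Given both, $U$ has density $p(\cdot;\vt_n,V+a(V,G))$. We require
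\[
\sigma\le n^{-c},\qquad|\vt_n-\vt_0|\le C\sigma,\qquad|a(v,g)|\le C\sigma(|v|+|g|),\qquad\sup|w-1|\to0 .
\]
In this section $P_0$ is the law with the same distribution of $V$ and with $U\mid V\sim p(\cdot;\vt_0,V)$.

We first truncate. Let $b_n=(\log n)^{2/3}$. Put $\Delta=(\vt_n-\vt_0,a(v,g))$ if $|v|\le b_n$ and $|g|\le b_n$, and $\Delta=0$ otherwise. The second case has probability smaller than any power of $1/n$. Thus drawing $U$ from $p(\cdot;(\vt_0,V)+\Delta)$ changes the law of $n$ observations by $o(1)$ in total variation. Define
\[
\rho(u,v,g)=\frac{p(u;(\vt_0,v)+\Delta)}{p(u;\vt_0,v)},\qquad\bar\rho(u,v)=\int\rho\,w\,\phi\,dg .
\]
Let $Q$ be the truncated law of $(U,V)$. Its density with respect to $P_0$ is $\bar\rho$.

Fix a large $k$ and write $M=M_k(u;\vt_0,v)$. Since $e^{Cb_n}=n^{o(1)}$, the shift $\Delta$ lies in the ball of Assumption \ref{as:smooth} for large $n$. Therefore, for $l<k$,
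\begin{equation}\label{taylor}
\frac1{2M}\le\bar\rho\le2M,\qquad
\Big|\rho-\sum_{|j|\le l}\frac{\Delta^j}{j!}\,\frac{\partial_z^jp}{p}\Big|\le CM|\Delta|^{l+1}.
\end{equation}

Next we hide $G$ in a sparse direction. Put
\[
d'=\lfloor(d-r)/r'\rfloor,\qquad s'=\min\{\lfloor s/(3r)\rfloor,\lceil n\sigma^2\rceil\},
\]
so that $r+r's'\le s$. Let $h\in\RR^{d'}$ have $s'$ entries equal to $s'^{-1/2}$, in uniformly random positions, and zeros elsewhere. Let $P_h$ be the following law of $(U,V,Z)$, with $Z\in\RR^{d'\times r'}$. The triple $(U,V,Z^Th)$ follows the latent model. Independently, $(I-hh^T)Z$ is distributed as for a standard Gaussian matrix. Let $\mathsf N$ be the standard Gaussian law of $Z$.

\begin{lemma}\label{lem:hide}
Suppose that $\sup|w-1|\le C\sigma$ and $s'\le d^{1/2-c}$. There is $c_1>0$ such that, if $n\sigma^2\le c_1s\log d$, the total variation distance between $\EE_hP_h^{n}$ and $(Q\otimes\mathsf N)^{n}$ tends to zero.
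\end{lemma}

\begin{proof}
We may use the truncated model. Its density with respect to $Q\otimes\mathsf N$ is $1+f(u,v,Z^Th)$, where $f=\rho w/\bar\rho-1$ satisfies $\int f\phi\,dg=0$. By \eqref{taylor} with $l=0$,
\[
\EE_Q\int f^2\phi\,dg\le\EE_0\Big[2M\int(\rho w-1)^2\phi\,dg\Big]\le C\sigma^2 .
\]
Let $h'$ be an independent copy of $h$. Under $\mathsf N$, the standard Gaussian vectors $Z^Th$ and $Z^Th'$ have cross-covariance $(h^Th')I$, with $0\le h^Th'\le1$. The Hermite component of $f$ of degree $j\ge1$ thus contributes $(h^Th')^j$ times its squared norm to the covariance. Hence
\[
\EE_{Q\otimes\mathsf N}\big[f(U,V,Z^Th)f(U,V,Z^Th')\big]\le C\sigma^2h^Th' .
\]
So the likelihood ratio of the mixture has second moment at most $\EE\exp(Cn\sigma^2h^Th')$.

The overlap $s'h^Th'$ is hypergeometric. Its exponential moments are at most those of the binomial law with parameters $s'$ and $s'/d'$ \citep[Theorem 4]{Ho63}. The second moment is therefore at most
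\[
\exp\{(s'^2/d')\,e^{Cn\sigma^2/s'}\}.
\]
By the definition of $s'$, we have $n\sigma^2/s'\le\max(1,6rc_1\log d)$. For small $c_1$ the bound tends to one.
\end{proof}

We say that a family of latent models is \emph{realized} in a class $\cP$ if the following holds. For each member there is a prior on $\cP$, with $\vt=\vt_n$, whose mixture law for the sample is within $o(1)$ in total variation of the image of $Q^n$ under a Markov kernel. The kernel must be the same for all members. With Lemma \ref{lem:hide}, the kernel draws an independent $Z$ and forms $X$ from $(V,Z)$. Any unused coordinates of $X$ are independent standard normals.

\begin{lemma}\label{lem:lan}
Consider latent models indexed by $t$ in a finite subset of $[0,\infty)$ containing $0$, with one fixed law of $V$. Suppose that
\begin{equation}\label{lancond}
\sqrt n(\bar\rho_t-\bar\rho_0)\to tS_*\ \text{ pointwise},\qquad\sqrt n|\bar\rho_t-\bar\rho_0|\le CM(1+|v|)^C,
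\end{equation}
and put $J=\EE_0S_*^2$.
\begin{enumerate}
\item[(a)] The total variation distance between $Q_t^n$ and $Q_0^n$ tends to $2\Phi(t\sqrt J/2)-1$.
\item[(b)] Suppose that, for every such finite set, a family with this $S_*$ and with $\theta_n=\theta_0+t/\sqrt n$ is realized in $\cP$. Then $\liminf_n\sqrt n\,\ell_n(\cP)\ge z_\alpha/\sqrt J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under $Q_0$ the variables $\sqrt n(\bar\rho_t/\bar\rho_0-1)$ are centered. By \eqref{taylor} and \eqref{lancond} they have bounded fourth moments. Since $\bar\rho_0\to1$ pointwise, dominated convergence shows that their covariances tend to $tt'J$. By Lyapunov's theorem and a second order expansion of the logarithm, the likelihood ratios $dQ_t^n/dQ_0^n$ converge jointly in law to $\exp(tY-t^2J/2)$, with $Y\sim N(0,J)$. Their second moments are $(1+O(1/n))^n$, so they are uniformly integrable. This gives (a).

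For (b), suppose that $\sqrt n\,\ell_n(\cP)<\ell$ along a subsequence. Take $t=0,2\ell,\dots,2(N-1)\ell$. For a suitable estimator, the disjoint events $\{|\sqrt n(\tilde\theta-\theta_0)-t|<\ell\}$ each have probability at least $1-\alpha$ under the corresponding mixture. Hence
\[
N(1-\alpha)\le\EE_{Q_0^n}\max_t\frac{dQ^n_t}{dQ_0^n}+o(1)\to1+(N-1)\big(2\Phi(\ell\sqrt J)-1\big).
\]
Letting $N\to\infty$ gives $\ell\sqrt J\ge z_\alpha$.
\end{proof}

\section{Proofs of the Lower Bounds for Gaussian Designs}

In this section $w=1$, $r'=r$, $V\sim N(0,\Xi)$, and $a$ is linear. We let $X$ consist of $\Xi^{-1/2}V$ and the entries of $Z$. Under every $P_h$ we then have $X\sim N(0,I)$, and $\eta=V+a(V,Z^Th)$ is a linear function of at most $s$ coordinates of $X$. In both constructions below $(\vt_n,\Gamma)\to(\vt_0,\Gamma_0)$, so the models lie in $\cG(s,\delta)$ for large $n$.

\vspace{0.3cm}
\noindent\textbf{The local construction.} Let $S_*=\tau^TS_\vt+(A\eta)^T\dot S+\frac12\tr(\Omega\ddot S)$. Choose $\omega\ge0$ such that $\omega I+t\Omega\succeq0$ for all $t$ in the given finite set. Take $\Xi=\Gamma_0$, $\sigma=n^{-1/4}$ and
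\begin{equation}\label{local}
\vt_n=\vt_0+t\tau/\sqrt n,\qquad a(v,g)=tAv/\sqrt n+n^{-1/4}(\omega I+t\Omega)^{1/2}g .
\end{equation}
Integrate \eqref{taylor} with $l=2$ over $g$. The truncation of $g$ changes the moments by less than any power of $1/n$. For $|v|\le b_n$ we obtain
\[
\sqrt n(\bar\rho_t-1)=tS_*+\tfrac\omega2\tr\ddot S+O\big(n^{-1/4}M(1+|v|)^3\big),
\]
while $\bar\rho_t=1$ for $|v|>b_n$. So \eqref{lancond} holds. If $s\log d/\sqrt n\to\infty$, Lemma \ref{lem:hide} realizes the family, because $n\sigma^2=\sqrt n$ and $s'\le\lceil\sqrt n\rceil\le d^{1/2-c}$. If $\Omega=0$ and $\omega=0$, nothing depends on $G$, and the family is realized for every $s$.

\vspace{0.3cm}
\noindent\textbf{The exact construction.} Let $\psi$ be complete at order two, and let $x\in\ker Dm(\zeta_0)$. Projecting $x$ orthogonally on $\ker Dm(\zeta)$ gives a smooth vector field near $\zeta_0$. By Lemma \ref{lem:rank}, every $m_{\psi'}$ is constant along its integral curves.

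Consider two points of one curve, both with $R\succeq0$. They give the same covariance $\Xi=L\Gamma L^T+R$ of $V$. Since polynomials are dense in $L^2(N(0,\Xi))$, they give the same law of $(U,V)$. At each point, regression of $\eta$ on $V$ yields
\[
\eta=\Gamma L^T\Xi^{-1}V+\tilde R^{1/2}G,\qquad\tilde R=\Gamma-\Gamma L^T\Xi^{-1}L\Gamma=R+O(|R|\,|\zeta-\zeta_0|),
\]
with $G$ standard normal and independent of $V$. If $|\zeta-\zeta_0|\le C\sigma^2$, this is a latent model of size $\sigma$. Take $\sigma^2=c_1s\log d/n$. Under \eqref{range}, Lemma \ref{lem:hide} applies to both points. The two resulting mixtures are therefore at total variation distance $o(1)$.

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:ci}]
For (a) and (b), let $S_*$ be the residual of $S_\theta$ after projection on $\cN_k$. It has the form above with $\tau_1=1$, and with $\Omega=0$ if $k=1$. Apply Lemma \ref{lem:lan}(b) to \eqref{local}.

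For (c), take $x$ with $\theta$-coordinate one, as Lemma \ref{lem:rank} allows. Start the curve at $(\vt_0,\Gamma_0,I,\sigma^2I)$ and follow it for time $c\sigma^2$. For small $c$ the matrix $R$ stays positive definite, and $\theta$ increases by at least $c\sigma^2/2$. The two mixtures are asymptotically indistinguishable and $\alpha<1/2$, so $\ell_n\ge c\sigma^2/4$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ball}(b) and (c)]
Consider a finitely supported prior with $|B-B_*|^2\ge b$, whose mixture is at total variation distance $\epsilon$ from $P_*^n$. Under the mixture, an honest region meets the support of the prior with probability at least $1-\alpha-o(1)$. Hence, with $P_*$-probability at least $1-2\alpha-\epsilon-o(1)$, it meets the support and also contains $B_*$. Its squared diameter is then at least $b$.

For (b), use \eqref{local} with $\omega=0$ and $\Omega\succeq0$. The value $t=0$ gives $P_*$, and we may take $b=t\tr\Omega/\sqrt n$. With $\Omega=I$, $\tau=0$, $A=0$ and $t$ small, Lemma \ref{lem:lan}(a) makes $\epsilon$ small. If $\cC$ contains some $\Omega\ne0$, we can choose $\tau$ and $A$ so that $S_*=0$. Then $\epsilon\to0$ for every $t$.

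For (c), let $\Omega\in\cC$ be positive definite. By \eqref{Sx} there is $x\in\ker Dm(\zeta_0)$ with last component $\Omega$. Follow its curve from $\zeta_0$, which gives $P_*$, for time $\sigma^2$. At the endpoint $R$ and $\tilde R$ both equal $\sigma^2\Omega+O(\sigma^4)$, so they are positive definite. Thus $b=\tr\tilde R\ge c\sigma^2$ and $\epsilon\to0$.
\end{proof}

\section{Proofs for Arbitrary Designs}

\begin{proof}[Proof of Theorem \ref{thm:stair}(a)]
We may assume that $\bar J_K>0$. Fix $\epsilon<\bar J_K/2$. We first construct a function $\psi(u,v;\theta)$, a finite sum of bounded functions of $u$ times smooth functions of $(v,\theta)$ with compact support in $v$, such that
\begin{gather}
\int\psi(u,v;\theta)\,\partial_\eta^jp(u;\theta,v)\,d\mu=0\quad\text{for }|j|\le K,\text{ all }v,\text{ and }\theta\text{ near }\theta_0,\label{orth}\\
2\EE_0[\psi S_\theta]-\EE_0\psi^2\ge\bar J_K-2\epsilon .\label{near}
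\end{gather}

Consider the concave functional $\Upsilon_v(f)=\int(2fS_\theta-f^2)\,p(u;\theta_0,v)\,d\mu$. It vanishes at $f=0$, and it equals $\iota_K(v)$ at the residual that defines $\iota_K(v)$. Take a point $v_0$ as in Assumption \ref{as:gen}(i). Select a basis among the derivatives $\partial^j_\eta p(\cdot;\theta_0,v_0)$, $|j|\le K$, and bounded functions dual to it. Approximate the residual at $v_0$ by a bounded function, and subtract the combination of the dual functions that enforces \eqref{orth} for the selected derivatives.

The coefficients of this combination are smooth in $(v,\theta)$. They are small near $(v_0,\theta_0)$ if the approximation is good. Because the rank is constant, \eqref{orth} then holds locally for all $|j|\le K$. The function $\iota_K$ is an infimum of continuous functions, hence upper semicontinuous. So we can also arrange $\Upsilon_v\ge\iota_K(v)-\epsilon$ for $v$ near $v_0$.

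Choose a compact set of such points $v_0$ on which the integral of $\iota_K$ exceeds $\bar J_K-\epsilon$. Combine finitely many local solutions using smooth, compactly supported weights $\chi_i(v)\ge0$, whose sum is at most one and equals one on the compact set. The result satisfies \eqref{orth}, and concavity gives \eqref{near}.

Now compute $\hat B$ from a fraction $\epsilon$ of the sample, and put $V=\hat B^TX$. The function $\eta\mapsto\int\psi(u,v;\theta)p(u;\theta,\eta)\,d\mu$ is bounded, and it is zero for $v$ outside a compact set. By \eqref{orth}, it vanishes to order $K$ at $\eta=v$. It is therefore at most $C|\eta-v|^{K+1}$ in absolute value. Sub-Gaussianity gives
\[
\EE[\psi(U,V;\theta)\mid\hat B]=O_p\big((s\log d/n)^{(K+1)/2}\big)=o_p(n^{-1/2}).
\]

Let $\Psi(\theta')$ be the average of $\psi(U_i,V_i;\theta')$ over the remaining observations. Differentiating \eqref{orth} with $j=0$ gives $-\EE_0\partial_\theta\psi=\EE_0[\psi S_\theta]$, which is positive by \eqref{near}. The conditional means of $\partial_\theta\psi$ and $\psi^2$ given $X$ differ from their values at $V=\eta$ by $O(|V-\eta|)$, and those values are Lipschitz in the parameters and in $\eta$. Hence, uniformly over $|\theta'-\theta_0|\le2\delta$,
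\[
-\Psi'(\theta')=\EE_0[\psi S_\theta]+O(\delta)+o_p(1),
\]
and the variance of $\psi(U,V;\theta)$ is $\EE_0\psi^2+O(\delta)+o_p(1)$.

For small $\delta$, the function $\Psi$ thus has a unique root in this interval, with probability tending to one. By the mean value theorem and Lyapunov's theorem, the root is uniformly asymptotically normal around $\theta$. Its asymptotic variance is
\[
\frac{\EE_0\psi^2}{(1-\epsilon)(\EE_0[\psi S_\theta])^2}+O(\delta)\le\frac1{(1-\epsilon)(\bar J_K-2\epsilon)}+O(\delta),
\]
where we used $x^2/y\ge2x-y$ and \eqref{near}. Since $\epsilon$ is arbitrary, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stair}(b)]
The coefficients of the projection that defines $\iota_K(v)$ can be chosen measurably, using the pseudoinverse of the Gram matrix. Setting them to zero where they are large gives bounded functions $f_j$ for which
\[
S_*=S_\theta+\sum_{1\le|j|\le K}f_j(v)S^{(j)}
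\]
has $\EE_0S_*^2$ arbitrarily close to $\bar J_K$. By Lemma \ref{lem:lan}(b), it suffices to realize families satisfying \eqref{lancond} with this $S_*$. We take $V\sim F$ and $\theta_n=\theta_0+t/\sqrt n$.

\emph{Case (i).} Write $S_*=S_\theta+f_1(v)^T\dot S+\frac12\tr(f_2(v)\ddot S)$, with $f_2$ symmetric. Choose a constant $C_f>0$ with $|f_2|\le C_f/2$, and $\omega>C_f\max t/2$. Put
\[
A_\pm(v)=(I\pm f_2(v)/C_f)^{1/2},\qquad\omega_\pm=(\omega\pm C_ft/2)^{1/2}.
\]
Let $b(g)=\sqrt{\pi/2}\,\operatorname{sign}(g)$, applied coordinatewise, so that $\int g\,b(g)^T\phi\,dg=I$. With $\sigma=n^{-1/4}$ and $g=(g_+,g_-)\in\RR^{2r}$, define
\[
a=\sigma(\omega_+A_+g_++\omega_-A_-g_-),\qquad w=1+\sigma t\,\omega_+^{-1}(A_+^{-1}f_1)^Tb(g_+).
\]
Since $b$ is odd, the factor $w$ does not change second moments. Thus
\[
\EE[a\mid V]=tf_1/\sqrt n,\qquad\EE[aa^T\mid V]=(2\omega I+tf_2)/\sqrt n .
\]
Now \eqref{taylor} with $l=2$ gives \eqref{lancond}, and Lemma \ref{lem:hide} applies as it did for \eqref{local}.

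Write the rows of $Z$ as $(Z_{i+},Z_{i-})$, and let $X$ consist of $V$ and all the vectors $A_\pm(V)Z_{i\pm}$. This map does not depend on $t$ or $h$. The index $\eta=V+a$ is linear in at most $s$ coordinates of $X$, and its law tends to $F$ in $W_1$. If $w$ were equal to one, the design bounds would hold with a constant depending only on $F$, because $\frac12I\preceq A_\pm^2\preceq\frac32I$. The density ratio $w\in[1/2,2]$ changes this constant by a bounded factor. So the family is realized in $\cE(s,\delta)$.

\emph{Cases (ii) and (iii).} Monomials are linearly independent on the unit cube. Hence there are bounded functions $b_j$ on $\RR^r$, for $1\le|j|\le K$, with $\int g^ib_j\phi\,dg=j!\,1\{i=j\}$ for all $0\le|i|\le K$. For $\sigma\le n^{-c}$ with $\sqrt n\,\sigma^K\to\infty$, define
\[
a=\sigma g,\qquad w_t=1+\frac t{\sqrt n}\sum_{1\le|j|\le K}\sigma^{-|j|}f_j(v)b_j(g).
\]
Then $\sup|w_t-1|\le Cn^{-1/2}\sigma^{-K}\to0$, and
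\[
\sqrt n(\bar\rho_t-\bar\rho_0)=\int\sqrt n(\rho_t-\rho_0)\,w_t\,\phi\,dg+\int\rho_0\,\sqrt n(w_t-1)\,\phi\,dg .
\]
Both terms vanish for $|v|>b_n$. By the mean value theorem in $\theta$, the first is bounded by $CM$ and tends to $tS_\theta$. For $|v|\le b_n$, formula \eqref{taylor} with $l=K$ shows that the second equals $t\sum_jf_jS^{(j)}+O(\sigma M)$. This proves \eqref{lancond}.

In case (ii), take $\sigma=n^{-1/(2K+2)}$. Then $\sup|w_t-1|\le C\sigma$ and $n\sigma^2=n^{K/(K+1)}=o(s\log d)$. Also $s'\le d^{1/2-c}$, because $d\ge n^2$. Lemma \ref{lem:hide}, with $X=(V,Z)$, realizes the family in $\cE(s,\delta)$.

In case (iii), take $\sigma=\omega_nn^{-1/(2K)}$, where $\omega_n\to\infty$ so slowly that $\sigma\le n^{-c}$ and $\sigma^2=o(s\log d/n)$. Let $X=(V,X')$ with $X'$ standard normal and independent of $V$, and let $B^TX=V$. Represent $G=\gamma_t(V,Y)$, with $\gamma_t$ measurable and $Y$ an independent uniform variable.

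Divide the range of $X_1'$ into $N$ cells of equal probability. Draw independent uniforms $Y_1,\dots,Y_N$, and put $e(X)=\sigma\gamma_t(V,Y_i)$ when $X'_1$ lies in cell $i$. This defines a prior on $e$. With probability at least $1-n^2/N$, no two observations share a cell. On that event, given the vectors $X'$, the pairs $(U,V)$ are i.i.d.\ from the latent model under the mixture.

For fixed $n$ and $N\to\infty$, the law of large numbers gives
\[
\EE\big[\exp\{|e(X)|^2/(4\sigma^2)\}\mid Y_1,\dots,Y_N\big]\to\EE\exp(|G|^2/4)\le C .
\]
For $N$ large enough, all but $o(1)$ of the prior mass therefore satisfies $\||e(X)|\|_{\psi_2}\le C\sigma$. Conditioning the prior on this event realizes the family in $\cA(s,\delta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ball}]
(a) The functions $p,\partial_\eta p,\partial_\eta^2p$ are linearly independent on an open set of full $F$-measure. The dual functions and weights used for \eqref{orth} give a bounded $\psi(u,v)$, with compact support in $v$, whose integrals against these three functions are $0$, $0$ and $\chi(v)$. Here $\chi$ is smooth, $0\le\chi\le1$ and $\int(1-\chi)\,dF\le\epsilon$. Compute $\hat B$ from half of the sample. Given $\hat B$, Taylor's theorem yields
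\[
\EE\psi(U,V)=\tfrac12\EE[\chi(V)(\eta-V)^2]+O(|\hat B-B|^3).
\]
By the Cauchy--Schwarz inequality and sub-Gaussianity,
\[
\EE[(1-\chi(V))(\eta-V)^2]\le C_\kappa\{\epsilon+O(\delta)+o_p(1)\}^{1/2}|\hat B-B|^2 .
\]
Choose $\epsilon$ and then $\delta$ small. Then $\EE\psi(U,V)\asymp|\hat B-B|^2$ with probability tending to one. The ball around $\hat B$ with squared radius $C(|\bar\psi|+n^{-1/2})$ has the required properties.

(b) With $b$ as in case (i) above, take $a=n^{-1/4}\sqrt t\,g$ and $w=1-\frac12n^{-1/4}\sqrt t\,c(v)b(g)$. Then $\EE[a\mid V]=-tc(V)/(2\sqrt n)$ and $\EE[a^2\mid V]=t/\sqrt n$. So \eqref{lancond} holds with $S_*=(\ddot S-c\dot S)/2=0$. Take $X=(V,Z)$. By Lemmas \ref{lem:hide} and \ref{lem:lan}(a), the mixture at any fixed $t$ is asymptotically indistinguishable from the $1$-sparse model at $t=0$. Their coefficient vectors are at squared distance $t/\sqrt n$. We conclude as in the proof of Theorem \ref{thm:ball}(b).
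\end{proof}

\section{Proof for the Missing Data Model}

\begin{proof}[Proof of Theorem \ref{thm:mar}]
Put $\pi_k=\EE[\pi(\xi)H_k(\xi)]$ and $\Pi(t)=\EE\pi(\xi+t)=\sum_k\pi_kt^k/k!$.

\emph{The initial direction.} The centered design matrix has operator norm at most $C(\sqrt n+\sqrt d)$ with probability tending to one, so $|\hat b|\le C$. The number $\hat b^T\Sigma\gamma$ is the sample covariance of $A$ and $\gamma^T\Sigma X$. It equals $\pi_1|\Sigma\gamma|^2+O_p(n^{-1/2})$, and $\pi_1|\Sigma\gamma|^2\ge\kappa^{-2}$. Condition on $\hat b$, and let $V$ be $\hat b^TX$ standardized by its population mean and standard deviation. With probability tending to one, $\varrho=\Cov(V,\xi)$ is bounded below by a positive constant depending only on $\kappa$.

\emph{The population equations.} Let $p_k=\EE[AH_k(V)]$ and $q_k=\EE[AYH_k(V)]$. Put $a=\Cov(\beta^TX,V)$ and $c=\Cov(\beta^TX,\xi)/\varrho$. Tilting the law of $X$ by $e^{tV-t^2/2}$ shifts $\xi$ by $\varrho t$ and $\beta^TX$ by $at$. Together with Stein's identity, this gives
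\[
\EE[Ae^{tV-t^2/2}]=\Pi(\varrho t),\qquad\EE[AYe^{tV-t^2/2}]=(\theta+at)\Pi(\varrho t)+c\,\frac d{dt}\Pi(\varrho t).
\]
Comparing coefficients, we find $p_k=\varrho^k\pi_k$ and $q_k=\theta p_k+akp_{k-1}+cp_{k+1}$.

\emph{Identification.} The rows $(\pi_k,k\pi_{k-1},\pi_{k+1})$, $k\ge0$, span $\RR^3$. Otherwise $(x_1+x_2t)\Pi+x_3\Pi'=0$ for some $x\ne0$. Since $\Pi>0$, we must have $x_3\ne0$, so $\Pi'/\Pi$ is affine. It is nonnegative on $\RR$, so it is constant and equal to $\pi_1/\pi_0>0$. This contradicts $\Pi\le1$.

By Helly's theorem, the admissible links form a compact subset of $L^2(\phi)$. Hence for some $k_0(\kappa)$ the rows with $k\le k_0$ form a matrix whose smallest singular value is uniformly positive. The matrix with rows $(p_k,kp_{k-1},p_{k+1})$ is obtained from it by scaling rows and columns by bounded powers of $\varrho$. It therefore has the same property.

\emph{The limit law.} It follows that $\hat\theta$ is a smooth function of finitely many sample means, namely those of $V$, $V^2$, $AV^j$ and $AYV^j$. Near the population values this function has uniformly bounded derivatives, and at those values it equals $\theta$. The summands have uniformly bounded fourth moments.

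It remains to bound the asymptotic variance from below. Let $(w_k)$ be the first row of the pseudoinverse of the population matrix in \eqref{mareq}, and put $H=\sum_kw_kH_k$. The influence function is $A\varepsilon H(V)$ plus a function of $(X,A)$. Since $\EE[AH(V)]=\sum_kw_kp_k=1$, its variance is at least $\kappa^{-1}\EE[AH(V)^2]\ge\kappa^{-1}$. Lyapunov's theorem and the delta method complete the proof.
\end{proof}

\end{document}
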